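\documentclass[12pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\WW}{\mathbf W}
\newcommand{\XX}{\mathbf X}
\newcommand{\zz}{\mathbf z}
\newcommand{\xS}{\mathbf{xS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

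\begin{document}

\title{Tame Heronian friezes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{2010 Mathematics Subject Classification}
Primary 52C25, Secondary 13F60, 51K99.}
\keywords{Heronian frieze, tameness, glide symmetry, Laurent phenomenon, Cayley-Menger determinant, $d$-tree, rigidity.}

\begin{abstract}
Fomin and Setiabrata proved that generic Heronian friezes, which encode polygons in the Euclidean plane, are glide symmetric and exhibit a Laurent phenomenon. We extend both theorems to every dimension $d\ge2$ and every constant curvature. Genericity cannot simply be dropped. For friezes with nondegenerate boundary, we replace it by a local condition at the zeros that is necessary and sufficient for the frieze to come from a polygon.

The Laurent phenomenon holds for the lengths and signed volumes of any $d$-tree, and we determine its denominators exactly. Conversely, among graphs with the minimal number of edges, only $d$-trees allow rational reconstruction from such data.
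\end{abstract}

\maketitle

\section{Introduction}

A \emph{frieze pattern} of Coxeter~\cite{coxeter} is a strip of numbers governed by a local rule that has two global consequences. If no interior entry vanishes, then the strip is invariant under a glide reflection, and its entries are Laurent polynomials in those lying on a path across the strip. S.~Fomin and L.~Setiabrata~\cite{fs} discovered a Euclidean counterpart, the \emph{Heronian friezes}, whose entries model the squared distances and signed areas in a plane polygon. They proved glide symmetry for friezes with no zeros at the interior integer nodes \cite[Theorem~3.13]{fs}, established a Laurent phenomenon \cite[Theorems~4.1 and~4.20]{fs}, and proposed extending the theory to curved spaces and to higher dimensions. K.~Waddle~\cite{waddle} treated generic friezes on the two-dimensional sphere, and A.~\v Sneperger~\cite{sneperger1,sneperger2} found determinantal relations in the friezes of plane polygons.

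In this paper, we construct Heronian friezes in every dimension $d\ge 2$ and for every curvature~$K$. We prove glide symmetry and Laurentness in this generality. We then determine what happens at the zeros, which denominators actually occur, and which minimal sets of initial data can be used. Each of these three answers adds to what was known in the plane.

\medskip

Here is how the paper is organized. Section~\ref{sec:diamonds} places Euclidean, spherical and hyperbolic geometry in a single linear model. The \emph{measurements} of a polygon are its squared distances and the signed volumes of its simplices. Triangulations give way to \emph{$d$-trees}, which are built by stacking simplices along facets. The role of the squared length of a diagonal passes to the Cayley-Menger determinant $H_F$ of a facet~$F$.

In Section~\ref{sec:friezes}, we define Heronian friezes in dimension~$d$. Such a frieze consists of one array of squared distances and $d$ arrays of signed volumes, with a determinant $H_F$ attached to each node. We show that if these determinants are nonzero at the interior nodes, then the frieze comes from a polygon and is glide symmetric; see Theorem~\ref{thm:generic}.

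One would like to have glide symmetry with no hypothesis at all. In Section~\ref{sec:zeros}, we show that this is false in every dimension and curvature, and we find the correct substitute. A frieze with nondegenerate boundary comes from a polygon \emph{if and only if} it is \emph{tame} at each of its zeros (Theorem~\ref{thm:tame}). Tameness consists of three explicit equations per zero. For the original friezes of~\cite{fs}, the criterion can be read off from the four diamonds around each zero (Theorem~\ref{thm:plane}). If the sides are allowed to vanish, then no criterion of bounded range exists (Remark~\ref{rem:no-local}).

Section~\ref{sec:laurent} is devoted to the Laurent phenomenon. Every measurement equals a polynomial in the initial data of a $d$-tree, divided by the product of the determinants $H_F$ of the facets that separate the vertices being measured. Each factor appears to the first power, and none can be omitted; see Theorem~\ref{thm:laurent}. For triangulated plane polygons, this shows that the denominators of \cite[Theorem~4.20]{fs} are optimal. On the sphere, it determines the exponents in Waddle's Laurent phenomenon. The proof also explains why signed areas never occur in the denominators, a question left open in~\cite{fs}.

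In Section~\ref{sec:converse}, we prove a converse. Suppose that a graph on $n$ vertices has $dn-\binom{d+1}{2}$ edges, the fewest possible, and that its edge lengths and the signed volumes of its simplices determine all measurements rationally. Then the graph is a $d$-tree (Theorem~\ref{thm:converse}). Thus, for minimal data, rationality already forces Laurentness.

We do not treat the Cayley-Menger friezes of~\cite{fs}, and we do not classify the graphs with redundant edges that allow rational reconstruction.

Several of our tools come from elsewhere. The linear model and its identities are classical distance geometry~\cite{blumenthal} and invariant theory~\cite{weyl}. The notion of tameness is modeled on that of F.~Bergeron and C.~Reutenauer~\cite{br}; wild Coxeter friezes are studied in~\cite{cuntz}. Products of transfer matrices along a tree of cliques are familiar from matrix completion, see for instance~\cite{pv}. Partial reflections and degrees modulo~$2$ are standard in the study of global rigidity~\cite{gj,ght,hendrickson}, and the obstruction coming from a chordless cycle is that of~\cite{bj,gjsw}.

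\section{Stacked simplices and Heronian diamonds}
\label{sec:diamonds}

Fix an integer $d\ge2$ and a number $K\in\CC$, and set $\delta=(-1)^{d+1}$. Let $\WW=\CC^{d+2}$ have coordinates $y_1,\dots,y_d,y_0,y_\infty$ and the nondegenerate symmetric form
\[
\ip{y}{y'}=y_0y'_\infty+y_\infty y'_0-2(y_1y_1'+\dots+y_dy_d').
\]
The volume form $\vol=\pm2^{d/2}\det$ satisfies
\begin{equation}
\label{eq:gram}
\vol(u_1,\dots,u_{d+2})\vol(v_1,\dots,v_{d+2})=\delta\det\bigl(\ip{u_i}{v_j}\bigr).
\end{equation}

\begin{defn}
Let $\omega\in\WW$ have coordinates $y_1=\dots=y_d=0$, $y_0=K/4$, $y_\infty=1$, so that $\ip\omega\omega=K/2$. The \emph{space of curvature $K$} is the irreducible quadric
\[
\XX=\{A\in\WW:\ip AA=0,\ \ip\omega A=1\}.
\]
It spans~$\WW$. We write $\Aut(\XX)$ for the stabilizer of $\omega$ in $\operatorname{SO}(\WW)$. For points of~$\XX$, we set
\[
x(A,B)=\ip AB,\qquad S(A_0,\dots,A_d)=\vol(\omega,A_0,\dots,A_d).
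\]
\end{defn}

\begin{rem}
\label{rem:model}
Eliminating $y_0$ presents $\XX$ as the hypersurface $y_1^2+\dots+y_d^2=y_\infty-\frac K4y_\infty^2$. For $K=0$, this is complex Euclidean space, and $x$ is the squared distance. For a suitable choice of sign in $\vol$, the quantity $S$ is then $2^{d/2}d!$ times the signed volume; when $d=2$, this is the normalization of~\cite{fs}. For $K\ne0$, we get a sphere of squared radius $1/K$, and $x$ is the squared chord length, as in~\cite{waddle}. For $K<0$, the real points form two copies of hyperbolic space.

Multiplying $y_1,\dots,y_d$ by $\sqrt\lambda$ and $y_\infty$ by $\lambda\ne0$ replaces $K$ by $K/\lambda$, and multiplies $x$ and $S$ by nonzero constants. When convenient, we may therefore assume that $K\in\{0,1\}$, and use the Zariski dense real locus $\RR^d$ or~$\mathbb S^d$.
\end{rem}

\begin{defn}
An \emph{$n$-gon} is a tuple $P=(A_1,\dots,A_n)\in\XX^n$; throughout, $n\ge d+2$. Its \emph{measurements} are the numbers $x_{kl}=x(A_k,A_l)$ and $S_{k_0\cdots k_d}=S(A_{k_0},\dots,A_{k_d})$. Sets of indices are read in increasing order. We always treat $x$ as symmetric with $x_{kk}=0$, and $S$ as alternating. For a set $U$ of indices, put
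\[
M_U=\begin{bmatrix}K/2&\mathbf 1^{T}\\ \mathbf 1&(x_{kl})_{k,l\in U}\end{bmatrix},\qquad H_U=\det M_U .
\]
We call $U$ \emph{nondegenerate} if $H_U\ne0$. For example,
\begin{equation}
\label{eq:H-small}
H_{\{k\}}=-1,\qquad H_{\{k,l\}}=2x_{kl}\bigl(1-\tfrac K4x_{kl}\bigr).
\end{equation}
Since $M_U$ is the Gram matrix of $\omega$ and the points $A_k$, $k\in U$, identity~\eqref{eq:gram} gives the \emph{Heron equation}
\begin{equation}
\label{eq:heron}
S_\sigma^2=\delta H_\sigma\qquad(|\sigma|=d+1).
\end{equation}
\end{defn}

\begin{defn}
Let $F$ be a set of $d$ indices, and let $A_F$ be the corresponding tuple of points. The \emph{normal} $\nu_F\in\WW$ is defined by $\ip{\nu_F}{v}=\vol(\omega,A_F,v)$. The \emph{frame} of $F$ is the tuple $B_F=(\omega,A_F,\nu_F)$. For $v\in\WW$, let $c_F(v)\in\CC^{d+2}$ be the column of inner products of $v$ with the vectors of~$B_F$. Abbreviating $c_F(A_k)$ to $c_F(k)$, we have
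\begin{equation}
\label{eq:c}
c_F(k)=\bigl(1,\,(x_{mk})_{m\in F},\,S_{F,k}\bigr)^T,\qquad c_F(\omega)=(K/2,1,\dots,1,0)^T .
\end{equation}
Finally, let $\Lambda_F$ be the block diagonal matrix $\diag(\adj M_F,\delta)$.
\end{defn}

\begin{lem}
\label{lem:frame}
For any $u_1,\dots,u_{d+1}\in\WW$, we have
\begin{equation}
\label{eq:normal}
\vol(u_1,\dots,u_{d+1},\nu_F)=\delta\det\bigl(\ip{u_i}{w_j}\bigr),\quad\text{where } (w_1,\dots,w_{d+1})=(\omega,A_F).
\end{equation}
In particular, $\vol(B_F)=\ip{\nu_F}{\nu_F}=\delta H_F$. Moreover, for all indices $k,l$ and all sets $\sigma=\{k_0<\dots<k_d\}$,
\begin{align}
\label{eq:R1}
H_F\,x_{kl}&=c_F(k)^T\Lambda_F\,c_F(l),\\
\label{eq:R2}
H_F\,S_\sigma&=\det\bigl(c_F(\omega),c_F(k_0),\dots,c_F(k_d)\bigr).
\end{align}
\end{lem}

\begin{proof}
For arbitrary $(d+1)$-tuples $u,w$ of vectors, define $\nu_u$ by $\ip{\nu_u}{v}=\vol(u,v)$, and similarly~$\nu_w$. Then $\theta=\ip{\nu_u}{\nu_w}$ equals both $\vol(u,\nu_w)$ and $\vol(w,\nu_u)$. By~\eqref{eq:gram}, $\theta^2=\delta\,\theta\det(\ip{u_i}{w_j})$. As $\theta$ is a nonzero polynomial in $u$ and~$w$, we obtain~\eqref{eq:normal}.

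The Gram matrix of $B_F$ is therefore $\diag(M_F,\delta H_F)$. When $H_F\ne0$, its inverse is $\Lambda_F/H_F$. This gives~\eqref{eq:R1} for such polygons, and hence for all polygons by continuity. Equation~\eqref{eq:R2} is~\eqref{eq:gram} applied to $B_F$ and $(\omega,A_\sigma)$.
\end{proof}

\begin{lem}
\label{lem:realize}
Let $|F|=d$, and let $x_{kl}$ \textup($k,l\in F$\textup) be numbers with $H_F\neq0$.
\begin{itemize}
\item[(a)] There are points $A_F$ with these squared distances, unique up to $\Aut(\XX)$.
\item[(b)] Fix such points, and let $m\notin F$. Given numbers $x_{km}$ \textup($k\in F$\textup) and $S_{F,m}$ satisfying the Heron equation, there is a unique point $A_m\in\XX$ with these measurements.
\end{itemize}
\end{lem}

\begin{proof}
(a) The space $\WW$ has a basis with Gram matrix $\diag(M_F,\delta H_F)$. By Witt's extension theorem, we may assume that its first vector is~$\omega$. The next $d$ vectors are the required points. Given two solutions, the linear map taking one frame to the other preserves $\omega$, the inner product and $\vol$, by Lemma~\ref{lem:frame}.

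(b) The map $c_F$ is a linear isomorphism, so \eqref{eq:c} determines a unique vector $A_m\in\WW$, and $\ip\omega{A_m}=1$. It lies in $\XX$ because
\[
H_F\ip{A_m}{A_m}=c_F(m)^T\Lambda_F\,c_F(m)=-H_{F\cup\{m\}}+\delta S_{F,m}^2=0.\qedhere
\]
\end{proof}

\begin{defn}
Let $G$ be a graph on $n$ vertices. Its cliques of size $d+1$ are called \emph{simplices}. The \emph{initial data} $\xS_G$ consist of the measurements $x_{kl}$ for the edges of~$G$ and $S_\sigma$ for the simplices of~$G$.

We call $G$ a \emph{$d$-tree} if it can be built from one simplex by repeatedly adding a vertex joined to all vertices of a $d$-clique. It then has $dn-\binom{d+1}2$ edges. Its $d$-cliques are called \emph{facets}, and a facet lying in two or more simplices is a \emph{separator}. A facet $F$ \emph{separates} a set $I$ of vertices if $I$ meets at least two components of $G-F$.
\end{defn}

A triangulated polygon is a $2$-tree whose separators are its diagonals. The following standard properties of $d$-trees follow by induction on the construction.
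\begin{itemize}
\item The incidence graph of simplices and facets is a tree.
\item For a facet $F$, each component of $G-F$ contains the remaining vertex of exactly one simplex containing~$F$.
\item A facet $F$ together with one or more components of $G-F$ induces a $d$-tree.
\item A set of vertices that no facet separates is a clique.
\end{itemize}

\begin{cor}
\label{cor:tree}
Assign numbers to the edges and simplices of a $d$-tree~$G$ so that the Heron equations hold and all separators are nondegenerate. Then these numbers are the initial data of a polygon, unique up to $\Aut(\XX)$.
\end{cor}

\begin{proof}
Place one separator using Lemma~\ref{lem:realize}(a). Then move outward in the incidence tree, adding one vertex at a time by Lemma~\ref{lem:realize}(b).
\end{proof}

\begin{defn}
\label{def:diamond}
Let $D$ be a set of $d+2$ indices, four of which are designated as \emph{corners}. Consider numbers $x_{kl}$ for $k,l\in D$, and $S_\sigma$ for the four sets $\sigma$ obtained from $D$ by deleting a corner. If $u,v$ are distinct corners and $F=D\setminus\{u,v\}$, then \eqref{eq:c} defines $c_F(k)$ for every $k\in D$ in terms of these numbers. The \emph{exchange relations at~$F$} are the equations \eqref{eq:R1} for $k,l\in\{u,v\}$, together with \eqref{eq:R2} for the four sets~$\sigma$. The numbers form a \emph{Heronian diamond} if the exchange relations hold at all six sets~$F$.
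\end{defn}

The measurements of any $d+2$ points form a Heronian diamond. The exchange relations with $k=l$ are Heron equations. If $H_F\ne0$, then the exchange relations at $F$ express $x_{uv}$ and the other two volumes rationally in terms of the data of the simplices $F\cup\{u\}$ and $F\cup\{v\}$. In that case, Lemma~\ref{lem:realize} shows that the diamond is \emph{realizable}, i.e., consists of the measurements of $d+2$ points.

\section{Heronian friezes and glide symmetry}
\label{sec:friezes}

We write $[i,j]$ for an interval of integers. The \emph{width} of a finite set $U\subset\ZZ$ is $\max U-\min U$. The width of an entry $x_{kl}$ or $S_\sigma$ is the width of its index set.

\begin{defn}
\label{def:frieze}
A \emph{diamond of order $n$} is a set
\[
D=[i,i+a]\cup[j,j+b]\qquad(a,b\ge1,\quad a+b=d,\quad i+a<j,\quad j+b\le i+n)
\]
with corners $i$, $i+a$, $j$, $j+b$. A \emph{Heronian frieze} $\zz$ of order $n$, dimension $d$ and curvature $K$ consists of
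\begin{itemize}
\item complex numbers $x_{kl}$, for $k,l\in\ZZ$ with $|k-l|\le n$;
\item complex numbers $S_\sigma$, for the $(d+1)$-element sets $\sigma\subset\ZZ$ of width at most $n$ that are unions of at most two intervals.
\end{itemize}
The entries on each diamond of order $n$ must form a Heronian diamond. In addition, we require that for all $i\in\ZZ$,
\begin{align}
\label{eq:B1}
x_{l,i+n}&=x_{il} &&\text{for } l\in[i,i+d-1]\cup[i+n-d+1,i+n],\\
\label{eq:B2}
S_\sigma&=0&&\text{if $\sigma$ has width $n$},\\
\label{eq:B3}
S_{D\setminus\{i\}}&=(-1)^dS_{D\setminus\{i+n\}}&&\text{if $D$ is a diamond containing $i$ and $i+n$.}
\end{align}
\end{defn}

For instance, when $d=3$, the entries are $x_{ij}$, $S_{i,j,j+1,j+2}$, $S_{i,i+1,j,j+1}$ and $S_{i,i+1,i+2,j}$. In any dimension, each entry belongs to some diamond, so all Heron equations hold.

\begin{defn}
Extend an $n$-gon $P$ periodically by $A_{k+n}=A_k$. Its measurements then form a Heronian frieze $\zz(P)$. This frieze has the \emph{glide symmetry}
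\begin{equation}
\label{eq:glide}
x_{ij}=x_{j,i+n},\qquad S_{I\cup J}=(-1)^{|I||J|}S_{J\cup(I+n)} .
\end{equation}
Here $i\le j\le i+n$, and $I<J$ are nonempty intervals whose union has $d+1$ elements and width less than~$n$. Applying \eqref{eq:glide} twice gives periodicity with period~$n$.
\end{defn}

\begin{rem}
\label{rem:local}
Each of the conditions \eqref{eq:B1}--\eqref{eq:B3} involves entries from a single diamond. So an array is a Heronian frieze as soon as it agrees on every diamond with some $\zz(P)$, where $P$ may depend on the diamond.
\end{rem}

\begin{rem}
\label{rem:compare}
Let $d=2$ and $K=0$. The entries $x_{ij}$, $S_{i,i+1,j}$, $S_{i,j,j+1}$ are those denoted $z_{(i,j)}$, $z_{(i+\frac12,j)}$, $z_{(i,j+\frac12)}$ in~\cite{fs}, and the dashed lines of~\cite{fs} carry the \emph{sides} $x_{i,i+1}$. Every Heronian diamond in our sense is realizable, since either some $H_F$ is nonzero or all entries vanish. By \cite[Lemmas~2.3, 2.17, 2.18]{fs}, the boundary diamonds of~\cite{fs} are realizable, and they encode the identifications built into Definition~\ref{def:frieze}.

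Our friezes are therefore exactly the friezes of~\cite{fs} in which every diamond is realizable. This is automatic for a diamond $\{i,i+1,j,j+1\}$ with $x_{ij}\ne0$, by \cite[Corollary~2.9, Proposition~2.14]{fs}. Theorem~\ref{thm:plane} below also covers the friezes with nonrealizable diamonds.
\end{rem}

\begin{defn}
\label{def:path}
Let $a,b\ge1$ and $a+b=d$. The \emph{nodes} of type $(a,b)$ are the $d$-element sets
\[
F_{ij}=[i,i+a-1]\cup[j,j+b-1]\qquad(a\le j-i\le n-b).
\]
A node is \emph{interior} if both inequalities are strict. The nodes with $j-i=a$ are the intervals of size~$d$; we call them \emph{boundary facets}.

A \emph{traversing path} of type $(a,b)$ is a sequence of nodes that starts at $j-i=a$, ends at $j-i=n-b$, and uses steps $(i,j)\to(i-1,j)$ and $(i,j)\to(i,j+1)$. The union of two consecutive nodes has $d+1$ elements, and each step brings in one new index. These unions are thus the simplices of a $d$-tree on $n$ consecutive integers. Its separators are the interior nodes of the path. Its initial data are entries of the frieze, which we call the entries \emph{along} the path.
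\end{defn}

\begin{thm}
\label{thm:generic}
Let $\zz$ be a Heronian frieze, of any dimension and curvature, whose interior nodes are all nondegenerate. Then $\zz=\zz(P)$ for an $n$-gon $P$, unique up to $\Aut(\XX)$. In particular, $\zz$ has the glide symmetry~\eqref{eq:glide}.
\end{thm}

By Remark~\ref{rem:compare} and~\eqref{eq:H-small}, the case $d=2$, $K=0$ is \cite[Theorem~3.13]{fs}.

\begin{proof}
Choose a traversing path of type $(a,b)=(1,d-1)$. By Corollary~\ref{cor:tree}, there is a polygon $P$, unique up to $\Aut(\XX)$, such that $\zz(P)$ agrees with $\zz$ along this path.

A path is encoded by its sequence of values $i+j$, whose increments are $\pm1$. Any two paths of this type are therefore connected by moves that shift a single node from $F_{ij}$ to $F_{i+1,j+1}$ or back. We check that each move preserves agreement along the path. Put $D=[i,i+a]\cup[j,j+b]$.

If $F_{ij}$ is interior, then the move replaces the two simplices of $D$ containing $F_{ij}=D\setminus\{i+a,j+b\}$ by the two containing $F_{i+1,j+1}=D\setminus\{i,j\}$. Both nodes are nondegenerate, so the exchange relations determine either set of data from the other. If $F_{ij}$ is the first node, then the first simplex is $[i,i+d]$ both before and after the move. If $F_{ij}$ is the last node, then $j+b=i+n$, and the move replaces $D\setminus\{i+n\}$ by $D\setminus\{i\}$. The data of these two simplices determine each other by \eqref{eq:B1} and~\eqref{eq:B3}.

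Hence $\zz$ and $\zz(P)$ agree along all paths of this type. This accounts for every $x_{kl}$ of width less than~$n$. It also accounts for every $S_\sigma$ of width less than $n$ such that $\sigma$ is an interval, or the first of its two intervals has at most two elements. The entries of width $n$ vanish in both friezes.

It remains to treat $\sigma=[i,i+\alpha-1]\cup[j+1,j+\beta]$ of width less than $n$, with $\alpha\ge3$ and $j\ge i+\alpha$. We use induction on $\alpha$, and then on the width. Consider the diamond $D=[i,i+\alpha-1]\cup[j,j+\beta]$ and its interior node $F=D\setminus\{i+\alpha-1,j+\beta\}$. Of the two simplices of $D$ containing $F$, one has a shorter first interval than $\sigma$. The other is either an interval, or has the same first interval and smaller width. So the two friezes agree on both simplices, and the exchange relations at $F$ show that they agree at $\sigma=D\setminus\{j\}$.
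\end{proof}

\section{Friezes with zeros}
\label{sec:zeros}

We first show that Theorem~\ref{thm:generic} fails without its hypothesis.

\begin{prop}
\label{prop:wild}
Let $P$ be an $n$-gon with nondegenerate boundary facets. Suppose that for some $i,j$ with $d\le j-i\le n-d$, the set $R=[i,i+d-2]$ is nondegenerate and $A_{k}=A_{k+j-i}$ for all $k\in R$. Then there is a nonperiodic Heronian frieze with nondegenerate boundary facets that agrees with $\zz(P)$ on a left half-strip. Such polygons exist for all $d$, all $K$, and all $n\ge2d$.
\end{prop}

\begin{proof}
Remove from $\ZZ$ the intervals $R$ and $R+j-i$, together with their translates by multiples of~$n$. What remains is a sequence of nonempty intervals $Z_r$ ($r\in\ZZ$), with $Z_{r+2}=Z_r+n$. The orthogonal complement of $\omega$ and $A_R$ is a nondegenerate plane. Its rotations form a subgroup $\{g_t: t\in\CC^*\}$ of $\Aut(\XX)$, with $g_t$ having eigenvalues $t^{\pm1}$ on the plane. Let $P_t$ be obtained from $P$ by applying $g_t$ to the vertices indexed by the $Z_r$ with $r$ odd.

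An interval of size at most $d$ meets at most one~$Z_r$. So a diamond, or the index set of an entry, meets at most two of them. Because its width is at most $n$, these two are either consecutive or of equal parity. If a set does not meet two consecutive $Z_r$, then its measurements in $P_t$ do not depend on~$t$.

Now choose any numbers $t_r\in\CC^*$. Define $\zz$ by copying an entry from $\zz(P_{t_r})$ if its index set meets both $Z_r$ and $Z_{r+1}$, and from $\zz(P)$ if there is no such~$r$. On each diamond, $\zz$ agrees with some $\zz(P_t)$. Thus $\zz$ is a frieze by Remark~\ref{rem:local}, and its boundary facets have the same measurements as those of~$P$.

Let $k=\min Z_r$ and $l=\min Z_{r+1}$. Since the boundary facets ending at $k$ and $l$ are nondegenerate, the projections of $A_k$ and $A_l$ to the plane of rotation are not isotropic. Hence $x_{kl}=\lambda t_r+\mu t_r^{-1}+\kappa$, with constants $\lambda,\mu\ne0$ and~$\kappa$. Take $t_r=1$ for $r<0$, and choose the other $t_r$ so that $\zz$ has infinitely many distinct entries.

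For existence, choose the vertices generically subject to the stated coincidences. When $n\ge 2d$ and $j-i=d$, no boundary facet contains the same point twice.
\end{proof}

\begin{example}
\label{ex:wild}
Let $d=2$, $K=0$, $n=4$, and $P=(B,O,C,O)$, where $OB$ and $OC$ are real unit segments. We obtain real friezes with all sides equal to~$1$, with $x_{2r,2r+2}=0$, and with $x_{2r-1,2r+1}=2-2\cos\theta_r$ for an arbitrary sequence of angles~$\theta_r$.
\end{example}

\begin{defn}
\label{def:tame}
Let $F=[i,i+a-1]\cup[j,j+b-1]$ be an interior node. Set $k=i-1$ and $l=j+b$. The diamond \emph{above} $F$ is $D=[k,i+a-1]\cup[j,l]$. Its \emph{top entries} are $x_{kl}$ and the two volumes $S_\sigma$ with $\sigma=D\setminus\{i+a-1\}$ or $\sigma=D\setminus\{j\}$. Let $J$ be the boundary facet $[l-d,l-1]$. For $m\in D$, formula~\eqref{eq:c} defines $c_J(m)$ in terms of entries of the frieze of width less than $l-k$. We say that $\zz$ is \emph{tame at $F$} if the three top entries satisfy
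\begin{equation}
\label{eq:tame}
H_J\,x_{kl}=c_J(k)^T\Lambda_J\,c_J(l),\qquad
H_J\,S_\sigma=\det\bigl(c_J(\omega),(c_J(m))_{m\in\sigma}\bigr).
\end{equation}
\end{defn}

These equations involve at most $2d+1$ indices, lying in two intervals. They play the role of the three-term recurrence along the diagonals of a tame Coxeter frieze. In the next theorem, nondegeneracy of the boundary corresponds to Coxeter's bordering rows of~$1$'s.

\begin{thm}
\label{thm:tame}
Let $\zz$ be a Heronian frieze, of any dimension and curvature, with nondegenerate boundary facets. The following are equivalent:
\begin{itemize}
\item[(a)] $\zz=\zz(P)$ for some $n$-gon $P$;
\item[(b)] $\zz$ is tame at every interior node;
\item[(c)] $\zz$ is tame at every interior node $F$ with $H_F=0$.
\end{itemize}
If these conditions hold, then $P$ is unique up to $\Aut(\XX)$, and $\zz$ has the glide symmetry~\eqref{eq:glide}.
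\end{thm}

\begin{proof}
Lemma~\ref{lem:frame} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Assume~(c). Starting from one boundary facet and applying Lemma~\ref{lem:realize} in both directions, we get a sequence of points $(A_m)_{m\in\ZZ}$ that realizes all entries of width at most~$d$. It is unique up to $\Aut(\XX)$. We show by induction on $L\le n$ that it realizes all entries of width~$L$.

Let $L>d$. Any entry of width $L$ is one of the three entries involving both $k$ and $l$ in a diamond $D=[k,k+a]\cup[l-b,l]$ with $l-k=L$. The set $F=D\setminus\{k,l\}$ is a boundary facet if $L=d+1$, and an interior node otherwise. If $H_F\neq0$, then the exchange relations at $F$ express these three entries through entries of smaller width. If $H_F=0$, then $F$ is interior, and the equations~\eqref{eq:tame} do so, because $H_J\ne0$. By Lemma~\ref{lem:frame}, the measurements of the points $A_m$ obey the same equations. This completes the induction.

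Now let $J=[k,k+d-1]$. By \eqref{eq:B1}, we have $x(A_l,A_{k+n})=x(A_l,A_k)$ for all $l\in J$. By \eqref{eq:B2}, $S(A_J,A_{k+n})=0=S(A_J,A_k)$. Thus $c_J(A_{k+n})=c_J(A_k)$, and so $A_{k+n}=A_k$. The sequence is therefore an $n$-gon $P$ with $\zz=\zz(P)$.
\end{proof}

\begin{rem}
\label{rem:no-local}
Without a hypothesis on the boundary, no criterion of bounded range is possible, even for real friezes in the plane. Take a nonperiodic frieze $\zz$ from Example~\ref{ex:wild}, and let $m\ge1$. Define an array $\zz'$ of order $4m$ by reading each index $k$ as $\lfloor k/m\rfloor$ in~$\zz$. Let $U$ be a union of two intervals of size at most $m+1$, of total width at most $4m$. Its image lies in a single diamond of~$\zz$. Hence on $U$, the array $\zz'$ agrees with the frieze of a quadrilateral with each vertex repeated $m$ times. So $\zz'$ is a Heronian frieze that looks like the frieze of a polygon in every such window, yet it is not periodic.
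\end{rem}

For the rest of this section, let $d=2$ and $K=0$. We restate the criterion for the friezes of~\cite{fs}, using only the diamonds adjacent to a zero. A diamond in the sense of~\cite{fs}, on the indices $1,2,3,4$, consists of six numbers $x_{kl}$ and four numbers $p=S_{123}$, $q=S_{134}$, $r=S_{124}$, $s=S_{234}$. They satisfy the four Heron equations and
\begin{align}
\label{eq:fs1}
p+q&=r+s,\\
\label{eq:fs2}
4x_{13}x_{24}&=(p+q)^2+(x_{12}-x_{23}+x_{34}-x_{14})^2,\\
\label{eq:fs3}
x_{13}(r-s)&=p(x_{14}-x_{34})+q(x_{12}-x_{23}).
\end{align}
For $1\le j-i\le n-1$, we attach to the diamond $(i,i+1,j,j+1)$ the numbers
\[
\zeta^\pm_{ij}=x_{i,j+1}+x_{i+1,j}-x_{ij}-x_{i+1,j+1}\pm\sqrt{-1}\,(S_{i,i+1,j+1}-S_{i,i+1,j}).
\]
For a plane vector $v=(v',v'')$, write $v^\pm=v'\pm\sqrt{-1}\,v''$. If the entries are measurements of points, and $u_i$ denotes the vector from $A_i$ to $A_{i+1}$, then
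\begin{equation}
\label{eq:zeta}
\zeta^\pm_{ij}=2u_i^\mp u_j^\pm,\qquad x_{i,i+1}=u_i^+u_i^- .
\end{equation}
This is the factorization used in the proof of \cite[Proposition~4.18]{fs}.

\begin{lem}
\label{lem:plane-diamond}
A diamond in the sense of~\cite{fs} with $x_{12}\ne0$ and $\zeta_{13}^+\zeta_{13}^-=4x_{12}x_{34}$ is realizable.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:realize}, there are points $A_1,\dots,A_4$ realizing the triangles $123$ and $124$. By \eqref{eq:zeta} and the hypothesis, they also realize~$x_{34}$. Their remaining measurements $\tilde q,\tilde s$ satisfy $\tilde q=\pm q$ and $\tilde s=\pm s$ by the Heron equations, and $\tilde s-\tilde q=s-q$ by~\eqref{eq:fs1}.

Suppose that $(\tilde q,\tilde s)\ne(q,s)$. Then $\tilde q=-q$, $\tilde s=-s$, and $s=q\ne0$. Comparing \eqref{eq:fs2} for the diamond and for the points gives $p=0$. Comparing \eqref{eq:fs3} gives $x_{23}=x_{12}+x_{13}$. So the vector from $A_1$ to $A_3$ is both parallel and orthogonal to the nonisotropic vector~$u_1$. Hence $A_3=A_1$ and $\tilde q=0$, a contradiction.
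\end{proof}

We call $(i,j)$ a \emph{zero} if $2\le j-i\le n-2$ and $x_{ij}=0$. A zero is a \emph{collision} if also $S_{i,j,j+1}=0$. In a polygon with nonzero sides, the collisions are precisely the pairs with $A_i=A_j$.

\begin{thm}
\label{thm:plane}
Let $\zz$ be a Heronian frieze in the sense of \cite[Definition~3.3]{fs}, with nonzero sides. Then $\zz$ comes from a polygon if and only if
\begin{alignat}{2}
\label{eq:alpha}
\zeta^+_{ij}\,\zeta^-_{ij}&=4x_{i,i+1}x_{j,j+1}&\quad&\text{at every zero $(i,j)$, and}\\
\label{eq:beta}
\zeta^+_{i-1,j-1}\,\zeta^+_{ij}&=\zeta^+_{i-1,j}\,\zeta^+_{i,j-1}&&\text{at every collision $(i,j)$.}
\end{alignat}
In that case $\zz$ is glide symmetric. If $\zz$ is real, then every zero is a collision and \eqref{eq:alpha} is automatic.
\end{thm}

\begin{proof}
Both conditions are necessary by~\eqref{eq:zeta}. Assume that they hold. By Lemma~\ref{lem:plane-diamond} and Remark~\ref{rem:compare}, all diamonds are realizable, so $\zz$ is a frieze in our sense. We follow the proof of Theorem~\ref{thm:tame}, changing only the induction step.

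Suppose that the points $A_m$ realize all entries of smaller width than the diamond $\{i-1,i,j,j+1\}$. Let $A'_{i-1},A'_i,A'_j,A'_{j+1}$ realize this diamond. The triangles $(i-1,i,j)$ and $(i,j,j+1)$ have smaller width, and each contains a nonzero side. By Lemma~\ref{lem:realize}, we may assume that $A'_m=A_m$ for $m=i-1,i,j$, and that $A'_{j+1}=gA_{j+1}$ for a motion $g$ fixing $A_i$ and~$A_j$. This motion is a rotation about $A_j$, so it multiplies $v^\pm$ by $t^{\pm1}$ for some $t\in\CC^*$.

If $A_i\neq A_j$, then $g$ fixes a nonzero vector, so $t=1$. If $A_i=A_j$, then $(i,j)$ is a collision. Here $\zeta^+_{i-1,j}=2t\,u_{i-1}^-u_j^+$. The other three terms in \eqref{eq:beta} come from diamonds of smaller width, so they are given by~\eqref{eq:zeta}. All the $u_m^\pm$ are nonzero, so \eqref{eq:beta} forces $t=1$. In both cases the points $A_m$ realize the diamond, as required.

Finally, in a real diamond with $x_{13}=0$, the Heron equations read $p^2=-(x_{12}-x_{23})^2$ and $q^2=-(x_{14}-x_{34})^2$. Hence $p=q=0$, $x_{23}=x_{12}$ and $x_{34}=x_{14}$. Condition~\eqref{eq:alpha} then reduces to the Heron equation for~$r$.
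\end{proof}

By Proposition~\ref{prop:wild}, any collision in a polygon with nonzero sides can be used to produce a nonperiodic frieze. So \eqref{eq:beta} cannot be dispensed with.

\section{Laurent phenomenon with exact denominators}
\label{sec:laurent}

For a set $I$ of indices, let $m_I$ denote the measurement $x_I$ if $|I|=2$, and $S_I$ if $|I|=d+1$. We regard measurements as functions on~$\XX^n$. For a graph $G$, let $\mathcal R_G$ be the ring generated by $\xS_G$ over $\ZZ[K/2]$.

\begin{thm}
\label{thm:laurent}
Let $G$ be a $d$-tree, and let $m_I$ be any measurement. Then
\begin{equation}
\label{eq:laurent}
m_I\cdot\prod_{F\text{ \rm separates }I}H_F\ \in\ \mathcal R_G .
\end{equation}
No factor can be omitted. More precisely, if $F$ separates $I$, then $m_I$ is not equal to a complex polynomial in $\xS_G$ divided by a product of powers of the determinants $H_U$ of cliques $U\ne F$.
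\end{thm}

We need two lemmas. In them we work with a generic polygon, for which $H_U\ne0$ whenever $1\le|U|\le d+1$.

\begin{lem}
\label{lem:transfer}
Let $F$ and $F'$ be distinct facets of a simplex $\sigma$ of~$G$. Let $T$ be the matrix such that $c_F(v)=T\,c_{F'}(v)$ for all $v\in\WW$. Then every minor of $T$, of any size, lies in $H_{F'}^{-1}\mathcal R_G$.
\end{lem}

\begin{proof}
The rows of $T$ express the vectors of $B_F$ in the basis $B_{F'}$. So each minor has the form $\pm\vol(u)/\vol(B_{F'})$, where the tuple $u$ is drawn from $B_F$ and $B_{F'}$. The denominator is $\delta H_{F'}$. If $u$ contains neither normal, then $\vol(u)$ is $0$ or $\pm S_\sigma$. Otherwise, apply \eqref{eq:normal} to one of the normals in~$u$. Each entry of the resulting determinant pairs $\omega$ or a vertex of $\sigma$ with $\omega$, a vertex of $\sigma$, or the other normal. It therefore equals $K/2$, $1$, $0$, $\pm S_\sigma$, or some $x_{kl}$ with $k,l\in\sigma$.
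\end{proof}

For a facet $F$ and a set $I$ of vertices, let $\Delta(F,I)$ be the product of the $H_{F'}$ over the facets $F'\ne F$ that separate $F\cup I$.

\begin{lem}
\label{lem:wedge}
The coordinates of the multivector $\Delta(F,I)\bigwedge_{k\in I}c_F(k)$ lie in $\mathcal R_G$.
\end{lem}

\begin{proof}
We use induction on the number of vertices, allowing $G$ to be a single simplex. The smaller $d$-trees used below are attached to the rest of $G$ along a clique. So a facet that separates a set in one of them also separates it in~$G$.

Suppose first that $F$ is a separator. For $k\in F$, the coordinates of $c_F(k)$ lie in $\mathcal R_G$. For each component $C$ of $G-F$, apply the induction hypothesis to the $d$-tree on $F\cup C$ and the set $I\cap C$. The resulting denominators involve only facets that meet~$C$, so no facet occurs for two components. Taking the exterior product over all components gives the claim.

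Now suppose that $F$ lies in a unique simplex~$\sigma$. For $k\in\sigma$, the coordinates of $c_F(k)$ lie in $\mathcal R_G$. For each facet $F'\ne F$ of $\sigma$, let $V_{F'}$ be the union of the components of $G-F'$ that do not contain the vertex $\sigma\setminus F'$. These sets partition the vertices outside~$\sigma$.

Suppose that $I'=I\cap V_{F'}$ is nonempty. The induction hypothesis for the $d$-tree on $F'\cup V_{F'}$ applies to $\bigwedge_{k\in I'}c_{F'}(k)$. We pass to $\bigwedge_{k\in I'}c_F(k)$ by applying an exterior power of~$T$. By Lemma~\ref{lem:transfer}, this introduces only one further factor $H_{F'}$ in the denominator.

The vertex $\sigma\setminus F'$ lies in $F$ and is adjacent to all of~$F'$. Hence $F'$ separates $F\cup I$, and so does every facet supplied by the induction hypothesis. The latter facets meet $V_{F'}$, so no facet occurs twice. Taking the exterior product over all $F'$ and over $I\cap\sigma$ finishes the proof.
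\end{proof}

\begin{proof}[Proof of~\eqref{eq:laurent}]
If no facet separates $I$, then $I$ is a clique and $m_I\in\xS_G$. Otherwise, fix a facet $F$ that separates~$I$.

Any facet $F'\ne F$ meets exactly one component $C$ of $G-F$. All vertices outside $C\cup F'$ lie in one component of $G-F'$, namely the one containing $F\setminus F'$. As $I$ has a vertex outside $C\cup F$, the facet $F'$ separates $F\cup I$ if and only if it separates~$I$. The product in \eqref{eq:laurent} is therefore $H_F\,\Delta(F,I)$.

If $|I|=d+1$, the claim now follows from \eqref{eq:R2} and Lemma~\ref{lem:wedge}. Let $I=\{k,l\}$. A facet $F'\ne F$ can separate $F\cup\{k\}$ only if it meets the component of $k$ in $G-F$, and likewise for~$l$. Hence $\Delta(F,I)=\Delta(F,\{k\})\,\Delta(F,\{l\})$. The claim follows from \eqref{eq:R1} and Lemma~\ref{lem:wedge}, applied to $\{k\}$ and to $\{l\}$.
\end{proof}

\begin{proof}[Proof that no factor can be omitted]
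Let $F$ separate $I$, and let $C$ be a component of $G-F$ that meets~$I$. Write $\nu=\nu_F$. When $H_F\ne0$, the reflection
\[
v\longmapsto v-\frac{2\delta\ip\nu v}{H_F}\,\nu
\]
preserves $\XX$ and fixes $\omega$ and $A_F$. Let $\iota$ be the transformation of polygons that applies this reflection to the vertices in~$C$. It preserves the lengths in $\xS_G$, and changes the volumes in $\xS_G$ at most by a sign. Expanding by multilinearity, we get $m_I-m_I\circ\iota=2\delta\,\Phi/H_F$, where
\[
\Phi=\ip\nu{A_k}\ip\nu{A_l}\ \ \text{ if } I=\{k,l\},\qquad
\Phi=\sum_{l\in I\cap C}\ip\nu{A_l}\vol(\omega,A_I)\big|_{A_l\to\nu}\ \ \text{ if }|I|=d+1 .
\]

Suppose that $Qm_I$ is a polynomial in $\xS_G$, where $Q$ is a product of powers of the $H_U$ for cliques $U\ne F$. Since $Q\circ\iota=Q$, the function $Q\cdot(m_I\circ\iota)$ is also a polynomial in $\xS_G$. Hence $Q\Phi$ is $H_F$ times a regular function on $\XX^n$. To reach a contradiction, we find a polygon with $H_F=0$ and $Q\Phi\ne0$.

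We may assume that $K\in\{0,1\}$. Choose $d$ real points $A_F$ in general position in a flat, or a great sphere, of dimension $d-2$. Then $H_F=0$, and all nonempty proper subsets of $F$ are nondegenerate. The orthogonal complement of $\omega$ and $A_F$ is a nondegenerate plane. Add a nonzero isotropic vector of this plane to one of the points. The point stays in $\XX$, the matrix $M_F$ does not change, and $\omega,A_F$ become linearly independent. So now $\nu\ne0$, $\ip\nu\nu=0$, and $\nu^\perp$ is spanned by $\omega$ and~$A_F$.

Fix these points, and let the other vertices vary in the irreducible variety $\XX^{n-d}$. It suffices to show that neither $\Phi$ nor any $H_U$ with $U\ne F$ vanishes identically on it.

If $U=F\cup\{k\}$, then $H_U=\delta\ip\nu{A_k}^2$, which is not identically zero since $\XX$ spans~$\WW$. For any other clique $U\neq F$, start from the nondegenerate set $U\cap F$, or from one vertex if $U\cap F$ is empty, and add the remaining vertices one at a time. Adding a point $A$ to a nondegenerate set $U'$ of size at most $d$ multiplies $H_{U'}$ by $\ip{A^\perp}{A^\perp}$. Here $A^\perp$ is the projection of $A$ to the orthogonal complement of $\omega$ and~$A_{U'}$. This expression is a nonzero degenerate quadratic form in~$A$. It cannot vanish on $\XX$, because the cone over $\XX$ is dense in the nondegenerate quadric $\ip AA=0$.

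The function $\Phi$ is multilinear in the vectors $A_k$, $k\in I\setminus F$. Since $\XX$ spans $\WW$, we may test it on arbitrary vectors of~$\WW$. For $|I|=2$, it is clearly nonzero. For $|I|=d+1$, pick $l\in I\cap C$ and $k\in I\setminus(C\cup F)$. The set $I\cap F$ lies in a nondegenerate proper subset of $F$, so the vectors $\omega$, $A_{I\cap F}$ and $\nu$ are linearly independent. Complete them to a basis of $\nu^\perp$ using the vectors indexed by $I\setminus(F\cup\{k,l\})$. Choose $A_k$ and $A_l$ outside~$\nu^\perp$. Then only the term indexed by $l$ survives in $\Phi$, and this term is nonzero.
\end{proof}

\begin{rem}
For $d=2$, a diagonal $\{k,l\}$ of a triangulation separates $I$ if and only if it crosses a segment joining two vertices of~$I$. By~\eqref{eq:H-small}, each such diagonal contributes $2x_{kl}(1-\frac K4x_{kl})$ to the denominator. When $K\ne0$, both nonconstant factors are needed: in the last proof, the two real points $A_F$ may be taken either equal or antipodal.

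The argument also accounts for the absence of signed volumes from the denominators. We only ever divide when changing frames, and we then divide by the volume $\delta H_F$ of a frame. This volume depends on the separator alone, and not on the simplices adjacent to it.
\end{rem}

Corollary~\ref{cor:tree} and Theorems~\ref{thm:tame} and~\ref{thm:laurent} have the following consequence for friezes.

\begin{cor}
Assign numbers along a traversing path of any type so that the Heron equations hold and the interior nodes of the path are nondegenerate. Then these numbers extend to a unique frieze of the form $\zz(P)$. Each of its entries is a polynomial in the given numbers, divided by a product of determinants $H_F$ of distinct interior nodes of the path. Any everywhere tame extension with nondegenerate boundary facets equals~$\zz(P)$.
\end{cor}

\section{Rationality vs.\ Laurentness}
\label{sec:converse}

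The initial data $\xS_G$ make sense for any graph~$G$. Our last result shows that Theorem~\ref{thm:laurent} already covers every graph of minimal size that allows rational reconstruction.

\begin{thm}
\label{thm:converse}
Let $G$ be a graph with $n\ge d+2$ vertices and at most $dn-\binom{d+1}2$ edges. For any curvature $K$, the following are equivalent:
\begin{itemize}
\item[(a)] every measurement is a rational function of $\xS_G$;
\item[(b)] every measurement is a polynomial in $\xS_G$ divided by a product of powers of the determinants $H_F$ of $d$-cliques of~$G$;
\item[(c)] $G$ is a $d$-tree.
\end{itemize}
\end{thm}

For $d=2$ and $K=0$, the implication (b)$\Rightarrow$(c) also follows from the theorem of Clinch, Garamv\"olgyi, Haslegrave, Huynh, Legersk\'y and Nixon~\cite{clinch} that a minimally rigid graph other than a $2$-tree has a flexible plane realization with nonzero edge lengths. That theorem concerns special configurations, whereas (a) concerns generic ones.

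\begin{proof}
Theorem~\ref{thm:laurent} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is clear. Assume~(a). We may take $K\in\{0,1\}$. Let $Y\subset\XX$ be $\RR^d$ or $\mathbb S^d$ accordingly. Let $E$ be the edge set of~$G$, and put $N=dn-\binom{d+1}2$.

By Corollary~\ref{cor:tree}, the $N$ squared lengths in a $d$-tree are algebraically independent. By (a) and~\eqref{eq:heron}, they are algebraic over the squared lengths $x_e$, $e\in E$. Hence $|E|=N$, and the $x_e$ are algebraically independent. In particular, $G$ has no clique $U$ of size $d+2$, since $H_U=0$ would be a nontrivial relation. The graph $G$ is connected, for otherwise we could move one component without changing $\xS_G$. It contains a simplex, for otherwise a reflection would preserve $\xS_G$ while negating all volumes.

Let $\Omega\subset\RR^E$ be the set of assignments of squared lengths under which each clique is realized by points of $Y$ that are affinely independent (if $K=0$) or linearly independent (if $K=1$). For a clique $U$ with a chosen vertex~$o$, this condition says that the matrix
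\[
\bigl(x_{ok}+x_{ol}-x_{kl}\bigr)_{k,l\in U\setminus\{o\}}\quad(K=0),\qquad\bigl(2-x_{kl}\bigr)_{k,l\in U}\quad(K=1)
\]
is positive definite. So $\Omega$ is open and convex.

Fix a generic polygon in $Y^n$. Consider all polygons in $Y^n$ whose squared lengths lie in $\Omega$ and whose volumes $S_\sigma\in\xS_G$ have the same signs as in the fixed polygon. The orientation-preserving isometries of $Y$ act freely and properly on this open set, because $G$ contains a simplex. The quotient $\mathcal M$ is a manifold of dimension~$N$. Let $\varphi:\mathcal M\to\Omega$ be the map that records the squared lengths.

The map $\varphi$ is proper. Indeed, consider a sequence of polygons whose squared lengths converge in~$\Omega$. Since $G$ is connected, after applying isometries we can pass to a convergent subsequence. No simplex of $G$ degenerates in the limit, so the signs are preserved. As $\Omega$ is connected, the parity of the number of preimages of a regular value of $\varphi$ does not depend on that value.

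We claim that this parity is odd. The set $\varphi(\mathcal M)$ is semialgebraic. It lies in no hypersurface, because the $x_e$ are algebraically independent and every nonempty open subset of $Y^n$ is Zariski dense in $\XX^n$. So it has nonempty interior. The locus $Z\subset\mathcal M$ where one of the denominators in (a) vanishes has measure zero, and hence so does $\varphi(Z)$. By Sard's theorem, there is a regular value in $\varphi(\mathcal M)\setminus\varphi(Z)$. Any two polygons over it have the same initial data, by~\eqref{eq:heron} and the choice of signs. By~(a), they have the same measurements, so they differ by an orientation-preserving isometry. This regular value therefore has exactly one preimage.

A point outside the image of $\varphi$ would be a regular value with no preimages. Hence $\varphi$ is surjective. Passing to convergent subsequences as before, we conclude that every point of the closure $\overline\Omega$ is the vector of squared lengths of a polygon in~$Y^n$.

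Suppose now that $G$ has a chordless cycle $v_1,\dots,v_m$ with $m\ge4$. Assign squared length $1$ to the edge $\{v_1,v_m\}$ and to each edge with exactly one endpoint on the cycle. Assign $0$ to all other edges. A clique contains at most two vertices of the cycle, so it can be realized by mapping its vertices to the corners of an equilateral triangle in $Y$ with unit sides. All the matrices above are then positive semidefinite, and the assignment lies in $\overline\Omega$. But a real polygon with these lengths would have $A_{v_1}=A_{v_2}=\dots=A_{v_m}$ and $x_{v_1v_m}=1$, which is impossible.

So $G$ is chordal. Its vertices can therefore be ordered so that the earlier neighbors of each vertex form a clique~\cite{dirac}. As no clique has size $d+2$, the $k$th vertex has at most $\min(k-1,d)$ earlier neighbors. These bounds add up to $N=|E|$, so each of them is attained. This means that $G$ is a $d$-tree.
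\end{proof}

\end{document}
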